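\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{A Saturation Theorem for Two-Row Kronecker Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kronecker coefficients $g_{\mu,\nu}^\lambda$ with $\ell(\lambda)\le 2$ are saturated up to an absolute constant, with no restriction on $\mu$ and $\nu$.
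If some dilation of the triple has a nonzero coefficient, then so does its dilation by $12$.
When $\lambda_1-\lambda_2\ge2$, the dilation by $2$ suffices, and this is optimal.
As a consequence, the positivity of these dilated coefficients is decided in polynomial time.
The main tool is a rounding theorem for a class of plane tropical curves.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\mathbf S^\lambda$ be the irreducible complex representation of the symmetric group attached to a partition $\lambda$.
The \emph{Kronecker coefficient} $g_{\mu,\nu}^\lambda$ is the multiplicity of $\mathbf S^\lambda$ in $\mathbf S^\mu\otimes\mathbf S^\nu$.
There are two basic questions about these numbers: what do they count, and when do they vanish?

For Littlewood--Richardson coefficients, both have polyhedral answers.
The coefficients count lattice points in hive polytopes, and they are \emph{saturated}: if $c_{k\mu,k\nu}^{k\lambda}>0$ for some $k\geq 1$, then $c_{\mu,\nu}^\lambda>0$.
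Saturation was proved by Knutson--Tao \cite{KT} and by Derksen--Weyman \cite{DW}.
It reduces positivity to linear programming \cite{MNS}.
For other reductive groups it holds up to a constant factor \cite{KM}.
For Kronecker coefficients, saturation fails \cite{BOR} and positivity is NP-hard \cite{IMW}.
Finite generation of the Kronecker semigroup \cite{CHM} gives a saturation factor, but this factor depends on the lengths of the partitions.

Suppose now that $\lambda$ has at most two rows, while $\mu$ and $\nu$ are arbitrary.
Fei \cite{F} used cluster algebras to write $g_{\mu,\nu}^\lambda$ as a difference of the numbers of lattice points in two polytopes, and he noted that saturation already fails in this case.
Recently Lauda and Panova \cite{LP} found a positive rule, building on \cite{Ki,KSS,PPS}, and showed that computing these coefficients is \#P-complete.
This settles the first question for two rows.
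They leave the complexity of positivity open.
Our main result concerns the second question.

\begin{theorem}[Theorem \ref{T:sat}]
Let $\lambda,\mu,\nu$ be partitions of $n$ with $\ell(\lambda)\le2$.
Suppose that $g_{k\mu,k\nu}^{k\lambda}>0$ for some $k\ge1$.
\begin{enumerate}
\item If $\lambda_1-\lambda_2\ge2$, then $g_{2\mu,2\nu}^{2\lambda}>0$.
\item In all cases $g_{k\mu,k\nu}^{k\lambda}>0$ for some $k\le4$, and hence $g_{12\mu,12\nu}^{12\lambda}>0$.
\end{enumerate}
\end{theorem}

\noindent The factor $2$ cannot be lowered, however large $\lambda_1-\lambda_2$ is (Example \ref{ex:sharp}).
As with hives, saturation leads to an algorithm.

\begin{theorem}[Corollaries \ref{C:interval} and \ref{C:alg}]
Let $\ell(\lambda)\le 2$, with all parts given in binary.
One can decide in deterministic polynomial time whether $g_{12\mu,12\nu}^{12\lambda}>0$ and, when $\lambda_1-\lambda_2\ge2$, whether $g_{2\mu,2\nu}^{2\lambda}>0$.
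For fixed $\mu$ and $\nu$, each of these conditions says that $\lambda_1-\lambda_2$ lies in an interval whose endpoints are computed by linear programming.
\end{theorem}

We start from the formula of Kirillov and Kirillov--Schilling--Shimozono, in the form given in \cite{LP}.
It is a sum over certain tuples of partitions, called configurations.
We allow the parts to be real numbers and draw each configuration as a plane tropical curve.
The crucial result is Theorem \ref{T:round}.
It rounds such a curve to an integral one without moving it across any lattice point, and without decreasing the total length of its vertical edges.

Several ideas come from earlier work.
Proving that an extremal curve is integral by deforming its loops is the method of largest lifts of \cite{KT}.
Karzanov \cite{Ka} rounded honeycombs while keeping their integral part fixed.
Our curves are not honeycombs, since their edges can have any integer slope.
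The language of floors and elevators comes from \cite{BM}, and tropical curves were related to the solitons of box-ball systems in \cite{IT}.
The move in Lemma \ref{L:loose} imitates the passage between terms of O'Hara's identity \cite{Z}.

Some questions remain.
We do not know whether the factor $2$ works when $\lambda_1-\lambda_2\le1$.
We do not decide positivity for arbitrary undilated triples, so the complexity question of \cite{LP} is answered only in part.
We prove nothing for three rows.

The paper is arranged as follows.
Section \ref{S:basics} recalls the formula and some classical invariant theory.
Section \ref{S:curves} introduces the curves and states the rounding theorem.
Section \ref{S:dom} studies curves with one very long vertical edge, which are the main obstacle.
Section \ref{S:sat} proves saturation, and Section \ref{S:cons} draws the consequences.
The proof of the rounding theorem is postponed to Section \ref{S:proof}.

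\subsection*{Notations and Conventions}
All representations are complex.
We write $V_j$ for the irreducible $\SL_2$-module of dimension $j+1$, and $V_j\subset M$ if $V_j$ occurs in $M$.
The length of a partition is $\ell(\lambda)$, and $k\lambda=(k\lambda_1,k\lambda_2,\dots)$.
We put $t_+=\max(t,0)$.

\section{Basics on Two-Row Kronecker Coefficients}\label{S:basics}

Fix partitions $\mu,\nu$ of $n\ge1$.
We collect the two-row coefficients in the $\SL_2$-module
$$M(\mu,\nu)=\bigoplus_{\lambda\vdash n,\ \ell(\lambda)\le2} g_{\mu,\nu}^\lambda\, V_{\lambda_1-\lambda_2}.$$

\subsection{Configurations}
Let $c=\ell(\mu)$ and $N=\ell(\mu)+\ell(\nu)$.
Let $n_0=0$, and let $n_1,\dots,n_N$ be the partial sums of the sequence
$$\mu_c,\dots,\mu_1,-\nu_1,\dots,-\nu_{N-c}.$$
Thus $n_c=n$ and $n_N=0$.

\begin{definition}
Suppose that for each \emph{color} $i=1,\dots,N-1$ we are given finitely many \emph{strings} $e$, whose \emph{positions} $x_e>0$ have sum $n_i$.
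Put $Q_i(x)=\sum_e\min(x,x_e)$, summed over the strings of color $i$, and put $Q_0=Q_N=0$.
These data form a \emph{configuration} $X$ if
$$P_i(x):=3\delta_{i,c}\,x+Q_{i-1}(x)-2Q_i(x)+Q_{i+1}(x)\ \ge 0$$
for all $1\le i<N$ and all $x\ge0$.
It is \emph{integral} if all positions are integers.
\end{definition}

The \emph{vacancy} of a string $e$ of color $i$ is $P_e=P_i(x_e)$. We set
$$A(X)=\sum_eP_e,\qquad D_e(X)=2P_e-A(X),\qquad D(X)=\max_eD_e(X).$$
Clearly $D\le A$.
A string is \emph{simple} if no other string of its color has the same position.
Multiplying all positions by $k$ gives a configuration $kX$ for $(k\mu,k\nu)$, and it multiplies all vacancies by $k$.

For integral $X$, let $m_{i,x}$ be the number of strings of color $i$ at position $x$, and put
$$M_X=\bigotimes_{i,x}\Sym^{m_{i,x}}V_{P_i(x)}.$$

\begin{theorem}[{\cite[Theorem 5.3 and Lemma 5.2]{LP}}]\label{T:LP}
Every integral configuration satisfies $A(X)\equiv n \pmod 2$.
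Moreover $M(\mu,\nu)\cong\bigoplus_XM_X$, where $X$ runs over the integral configurations.
\end{theorem}

\noindent In \cite{LP} this is stated as an expansion of $(s_\mu*s_\nu)(1,q)$ into products of Gaussian binomials, all centered at $n/2$.
The two forms agree because $\binom{m+p}{m}_q$ is the character of $\Sym^mV_p$, up to a shift.

\begin{lemma}\label{L:sl2}
Let $X$ be integral, and let $j\ge0$.
\begin{enumerate}
\item If $V_j\subset M_X$, then $D(X)\le j\le A(X)$.
\item We have $V_{A(X)}\subset M_X$. If $e$ is simple and $D_e(X)\ge0$, then $V_{D_e(X)}\subset M_X$.
\item Suppose that every factor $\Sym^mV_p$ of $M_X$ with $m\geq1$ has $p$ even or $m=2$.
If $D(X)\le j\le A(X)$ and $j\equiv A(X)\pmod4$, then $V_j\subset M_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Clebsch--Gordan rule, $V_j\subset\bigotimes_t V_{k_t}$ if and only if $j\equiv\sum k_t\pmod 2$ and $2\max k_t-\sum k_t\le j\le\sum k_t$.
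This gives (1), since $M_X\subset\bigotimes_eV_{P_e}$.
It also gives (2), since $V_{mp}\subset\Sym^mV_p$.

For (3), we claim that a factor with $m\ge2$ contains every $V_k$ with $0\le k\le mp$ and $k\equiv mp\pmod4$.
This is standard for $m=2$.
Let $p=2q$.
By Hermite reciprocity, we need covariants of degree $2q$ and order $k$ of the binary form of degree $m$.
The covariants of degree $2$ have the orders $2m,2m-4,\dots$.
For even $m$, products of $q$ of them give all the required orders.
For odd $m$, they give all the required orders down to $2q$.
In that case the covariant of degree $2$ and order $2$ is a nonzero multiple of $\xi_1\xi_2$ at the form $\xi_1^m+\xi_2^m$.
So its discriminant is a nonzero invariant of degree $4$.
Replacing its square by its discriminant lowers the order by $4$, and repeating this proves the claim.

Let $A_t$ be the highest weight of the $t$-th factor. Each $A_t$ is even.
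If $2A_t-A(X)\le j$ for all $t$, then $V_j\subset\bigotimes V_{A_t}$.
Otherwise $A_t>j+A'$ for some $t$, where $A'=A(X)-A_t$.
This factor has $m\ge2$ because $D(X)\le j$.
Since $j+A'\equiv A_t\pmod 4$, it contains $V_{j+A'}$.
Finally $V_j\subset V_{j+A'}\otimes V_{A'}$.
\end{proof}

\subsection{Covariants}\label{SS:cov}
Fix $a\ge\ell(\mu)$ and $b\ge\ell(\nu)$, and consider the polynomial ring
$$\Sym(\C^2\otimes\C^a\otimes\C^b)\otimes\C[\xi_1,\xi_2].$$
A \emph{covariant} of weight $\sigma=(\mu,\nu)$ and order $j$ is a nonzero element which is homogeneous of degree $j$ in $\xi$, is invariant under $\SL_2$, and is a highest weight vector of weight $\sigma$ for $\mathrm{GL}_a\times\mathrm{GL}_b$.
By Schur--Weyl duality, such a covariant exists if and only if $V_j\subset M(\sigma)$.
Covariants of order $0$ are called \emph{invariants}.
Weights and orders add under multiplication.
Every factor of a covariant is a covariant, because $\SL_2$ and the Borel subgroups are connected and $\SL_2$ has no nontrivial characters.

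\section{Configurations as Tropical Curves}\label{S:curves}

\subsection{The Polytope}
Given a configuration, put
$$F_i(x)=3\min(i,c)\,x-Q_i(x),\qquad f_i=F_i-F_{i-1}.$$
Then $P_i=f_i-f_{i+1}$, so $f_1\ge\dots\ge f_N=Q_{N-1}\ge0$.
We call the functions $f_i$ the \emph{floors}.
They are piecewise linear with integer slopes, and they vanish at $0$.
For large $x$ they are affine functions with integer coefficients, which depend only on $\mu$ and $\nu$.
The slope of $F_i$ jumps at $x$ by the number of strings of color $i$ at $x$.

Since $F_i\ge0$, each color has at most $3c$ strings.
We add strings at position $0$ so that each color has $R=3c+1$ strings, and we list their positions as $x_{i,1}\ge\dots\ge x_{i,R}=0$.
The added strings have vacancy $0$.
A string is now named by a pair $e=(i,r)$, so it can be followed from one configuration to another.
We put $x_{i,0}=\infty$ and $x_{i,R+1}=0$, and $x_{0,r}=x_{N,r}=0$ for $r\geq1$.

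We use the coordinates $W_{i,r}=x_{i,1}+\dots+x_{i,r}$. For $x\geq 0$ we have
\begin{equation}\label{eq:Q}
Q_i(x)=\min_{0\le r\le R}\,(rx+n_i-W_{i,r}),
\end{equation}
and the $r$-th term is minimal exactly when $x_{i,r+1}\le x\le x_{i,r}$.

\begin{lemma}\label{L:polytope}
For $e=(i,r)$, the vacancy $P_e$ is the minimum of $(R+1)^2$ affine functions of $W$.
In each of them, every coordinate other than $W_{i,r-1}$ and $W_{i,r}$ has a nonpositive coefficient.
The configurations form a rational convex polytope $\cQ=\cQ(\mu,\nu)$, on which $A$ is concave.
\end{lemma}

\begin{proof}
Evaluate $P_i$ at $x=W_{i,r}-W_{i,r-1}$.
Use the $r$-th term of \eqref{eq:Q} for $Q_i$, and the full minimum for $Q_{i-1}$ and $Q_{i+1}$.
This gives the first two statements.
The function $P_i$ is concave between consecutive strings of color $i$, and it is nondecreasing beyond the largest one.
So $P_i\ge0$ if and only if $P_e\ge0$ for all strings $e$ of color $i$.
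\end{proof}

Since $\cQ$ is convex and $D\le A$, we have the following observation.
\begin{equation}\label{eq:ivt}
\text{If $\min\nolimits_\cQ D\le j\le\max\nolimits_\cQ A$, then $D(X)\le j\le A(X)$ for some $X\in\cQ$.}
\end{equation}
Indeed, start from a configuration with $D\le j$. If $A<j$ there, move toward a maximum of $A$ until $A=j$.

\subsection{The Curve}
A \emph{diagram} is a finite collection of segments and half-lines in the half-plane $x\ge0$, each parallel to $(0,1)$ or to some $(1,s)$ with $s\in\Z$.
Overlapping pieces add up to edges with multiplicities.
The \emph{rays} at a point are the primitive vectors of the edges leaving it, listed with multiplicity.
The diagram is \emph{balanced} if the rays sum to zero at every point with $x>0$.

The \emph{curve} $\Gamma(X)$ consists of the graphs of the floors, together with one \emph{elevator} for each string.
The elevator of a string $e$ of color $i$ is the vertical segment from $(x_e,f_{i+1}(x_e))$ to $(x_e,f_i(x_e))$.
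Its length is $P_e$.
So $A(X)$ is the \emph{vertical length} of $\Gamma(X)$, that is, the total length of its vertical edges counted with multiplicity.

\begin{lemma}\label{L:curve}
The curve $\Gamma(X)$ is balanced.
Conversely, a balanced diagram that agrees with $\Gamma(X)$ outside a compact subset of $\{x>0\}$ is the curve of a configuration.
\end{lemma}

\begin{proof}
Suppose that the floors through a point are $f_{s+1},\dots,f_t$.
The numbers of upward and downward rays there are the jumps of $F_s'$ and $F_t'$.
Their difference cancels the total change of slope of these floors.
This proves the first statement.

Conversely, by balancing, a general vertical line meets the given diagram in $N$ points, counted with multiplicity.
Their heights define continuous functions $f_1\ge\dots\ge f_N$ with integer slopes.
Let $F_i$ be their partial sums, and let $m_i$ be the jump of $F_i'$ at a given $x$.
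If $f_i(x)>f_{i+1}(x)$, balancing shows that $m_i$ is the multiplicity of the vertical edge between these two points.
It also shows that $m_0=m_N=0$.

Suppose that $f_{s+1},\dots,f_t$ are the floors through one point.
Their right slopes decrease weakly with the index, and their left slopes increase weakly.
So $m_s,\dots,m_t$ is a concave sequence with nonnegative ends.
Hence all $m_i\ge0$.
Thus $3\min(i,c)x-F_i$ is concave with integer slopes, vanishes at $0$, and equals $n_i$ for large $x$.
It is therefore the function $Q_i$ of a family of strings.
\end{proof}

Put $f_0=\infty$ and $f_{N+1}=-\infty$.
For $0\le i\le N$ and $0\le r\le R$, define the \emph{region}
$$\Omega_{i,r}(X)=\{(x,y)\mid x_{i,r+1}\le x\le x_{i,r},\ \ f_{i+1}(x)\le y\le f_i(x)\}.$$
Let $\alpha_{i,r}=(3\min(i,c)-r,\,-i)$. For $z=(x,y)$ with $x\geq0$, put
$$\psi_X(z)=\max_i\,(F_i(x)-iy)=\max_{i,r}\,\big(W_{i,r}-n_i+\langle\alpha_{i,r},z\rangle\big).$$
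The term $(i,r)$ is maximal exactly on $\Omega_{i,r}(X)$.
So the regions are convex and cover the half-plane, and $\Gamma(X)$ is the tropical curve of $\psi_X$.
Since every region is nonempty,
\begin{equation}\label{eq:legendre}
W_{i,r}-n_i=\min_z\,\big(\psi_X(z)-\langle\alpha_{i,r},z\rangle\big).
\end{equation}
In particular, a point $z$ with $x>0$ lies in $\Omega_{i,r}(X)$ if and only if $\alpha_{i,r}$ is a subgradient of $\psi_X$ at $z$.

\subsection{Rounding}
\begin{definition}
The \emph{cell} $B(X)$ of a configuration $X$ is the set of all $Y\in\cQ$ such that every lattice point of $\Omega_{i,r}(X)$ with $x\ge1$ lies in $\Omega_{i,r}(Y)$, for all $i$ and $r$.
\end{definition}

\noindent The cell is compact and contains $X$.
Let $x\ge1$ be an integer, and let $f_t$ and $f_t^Y$ be the floors of $X$ and of $Y\in B(X)$. Then
\begin{equation}\label{eq:box}
\lfloor f_t(x)\rfloor\le f_t^Y(x)\le\lceil f_t(x)\rceil .
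\end{equation}
Indeed, the point $(x,\lfloor f_t(x)\rfloor)$ lies in some $\Omega_{i,r}(X)$ with $i\ge t$, and the point $(x,\lceil f_t(x)\rceil)$ lies in one with $i<t$.

\begin{theorem}\label{T:round}
Let $X$ be a configuration.
\begin{enumerate}
\item The maximum of $A$ on $B(X)$ is attained at an integral configuration.
\item Let $e=(i,r)$ be a string. Suppose that $\Omega_{i,r-1}(Y)$ and $\Omega_{i,r}(Y)$ have interior points for every $Y\in B(X)$.
Then the minimum of $D_e$ on $B(X)$ is attained at an integral configuration.
\end{enumerate}
\end{theorem}

\noindent We prove this in Section \ref{S:proof}, using only the present section.

\section{Dominant Strings}\label{S:dom}

A string $e=(i,r)$ is \emph{dominant} if $D_e>0$.
There is at most one dominant string, and it is simple.
Its \emph{neighbors} are the string $(i,r+1)$ and, if $r>1$, the string $(i,r-1)$.

\begin{definition}
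A dominant string $e$ of color $i$ is \emph{loose} if it has a neighbor $e'$ with
$$P_i\Big(\frac{x_e+x_{e'}}2\Big)\ge|x_e-x_{e'}|.$$
\end{definition}

After a dilation by $2$, a loose string can be merged with its neighbor.

\begin{lemma}\label{L:loose}
Let $Y$ be an integral configuration with a loose dominant string.
If $0\le j<D(Y)$ and $j\equiv n\pmod2$, then $V_{2j}\subset M(2\mu,2\nu)$.
\end{lemma}

\begin{proof}
Let $e,e'$ and $i$ be as in the definition, and put $d=|x_e-x_{e'}|$ and $J=2j$.
In $2Y$, the two strings bound an interval $I$ of length $2d$.
Let $\delta(x)$ be the distance from $x$ to the complement of $I$.
For $t=0,\dots,d$, let $Y_t$ be obtained from $2Y$ by moving $e$ and $e'$ toward each other, each by the distance $t$.

This move increases $Q_i$ by $\min(t,\delta)$.
So it decreases $P_i$ by $2\min(t,\delta)$, and it increases $P_{i\pm1}$ by $\min(t,\delta)$.
In $2Y$, the function $P_i$ is concave on $I$, nonnegative at the ends, and at least $2d$ at the midpoint.
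Hence $P_i\ge2\delta$, and every $Y_t$ is an integral configuration for $(2\mu,2\nu)$.

Let $S$ be the set of strings of colors $i\pm1$.
For $s\in S$, let $\delta_s$ be the value of $\delta$ at the position of $s$ in $2Y$.
It is even and at most $d$.
For any configuration we have
$$A=3n_c+2\sum_{k}\sum_{r,r'}\min(x_{k,r},x_{k+1,r'})-2\sum_k\sum_r(2r-1)\,x_{k,r}.$$
It follows that
$$A(Y_t)=2A(Y)-4t+2\sum_{s\in S}\min(t,\delta_s).$$
For a string $s\ne e,e'$, the vacancy in $Y_t$ is $2P_s(Y)+\min(t,\delta_s)$ if $s\in S$, and $2P_s(Y)$ otherwise.
So each of the functions $A(Y_t)-J$ and $J-D_s(Y_t)$ has the form
$$\phi(t)=\phi(0)-4t+2\sum_{s'\in S'}\min(t,\delta_{s'}),\qquad S'\subset S .$$
Here $\phi(0)$ is divisible by $4$, because $A(Y)\equiv j\pmod 2$.
It is positive, because $A(Y)>j$ and $D_s(Y)<0$.

Such a function cannot become negative without taking the value $0$.
Indeed, its values are even, and $\phi(t+1)\ge\phi(t)-2$ unless all $\delta_{s'}\le t$.
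In that remaining case $\phi(t)$ is divisible by $4$, and $\phi(t+1)=\phi(t)-4$.

Now consider $Y_d$. There are three cases.

Suppose that $A(Y_d)<J$. Then $A(Y_t)=J$ for some $t$, and Lemma \ref{L:sl2}(2) applies.

Suppose that $D_s(Y_d)>J$ for some $s$.
Then $s$ is simple in $Y_d$, so $s\ne e,e'$, and $s$ is simple in every $Y_t$ with $t\geq1$.
We have $D_s(Y_t)=J$ for some $t\ge1$, and Lemma \ref{L:sl2}(2) applies again.

Otherwise $D(Y_d)\le J\le A(Y_d)$.
We have $A(Y_d)\equiv J\pmod4$.
The strings $e$ and $e'$ give a factor of $M_{Y_d}$ with $m=2$, and all other vacancies are even.
So Lemma \ref{L:sl2}(3) applies.
\end{proof}

A dominant string that is not loose changes little within a cell.

\begin{lemma}\label{L:tight}
Let $Y\in B(X)$ be integral, with a dominant string $e=(i,r)$ that is not loose.
Suppose that $P_e(Y)\ge4$.
Then $e$ satisfies the hypothesis of Theorem \ref{T:round}(2).
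Moreover $P_e(Z)\ge P_e(Y)-3$ for every integral $Z\in B(X)$.
\end{lemma}

\begin{proof}
We work in $Y$, and write $x=x_e$ and $P=P_e(Y)$.
Let $d=x-x_{i,r+1}$.
On $[x-d,x]$ the function $P_i$ is concave and nonnegative, with integer slopes, and $P_i(x-d/2)<d$.
Hence its slopes on $[x-d/2,x]$ are at most $1$.
This gives $P<3d/2$, so $d\ge3$.
The slopes change only at integers, so they are at most $1$ on $[x-2,x]$.

The same argument applies on the right if $r>1$.
If $r=1$, then $P_i$ is nondecreasing on $[x,\infty)$.
In all cases the neighbors of $e$ are at distance at least $3$ from it, and
\begin{equation}\label{eq:calm}
P_i(x\pm1)\ge P-1\ge3,\qquad P_i(x\pm2)\ge P-2\ge2 .
\end{equation}

Consequently the interior of $\Omega_{i,r}(Y)$ contains two lattice points with abscissa $x-1$ and one with abscissa $x-2$.
These points lie in no other region of $Y$.
Since $Y\in B(X)$, they lie in $\Omega_{i,r}(X)$.
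Hence they lie in $\Omega_{i,r}(Z)$ for every $Z\in B(X)$, and this convex region has interior points.
The same holds for $\Omega_{i,r-1}(Z)$, with the abscissas $x+1$ and $x+2$.

It also follows that the position of $e$ in $Z$ lies in $[x-1,x+1]$.
If $Z$ is integral, this position is $x-1$, $x$ or $x+1$.
By \eqref{eq:box}, the functions $P_i$ of $Y$ and $Z$ differ there by at most $2$.
Now \eqref{eq:calm} gives $P_e(Z)\ge P-3$.
\end{proof}

\section{Saturation}\label{S:sat}

\begin{proposition}\label{P:main}
Let $j\ge2$ and $j\equiv n\pmod2$.
Suppose that some configuration $X$ satisfies $D(X)\le j\le A(X)$.
Then there is an integral configuration $Y$ with one of the following properties.
\begin{enumerate}
\item $D(Y)\le j\le A(Y)$.
\item $D(Y)>j$, and the dominant string of $Y$ is loose.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose not.
By Theorem \ref{T:round}(1), there is an integral $Y\in B(X)$ with $A(Y)\ge j$.
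Then $D(Y)>j$, so $D(Y)\ge j+2$ by parity, and the dominant string $e$ of $Y$ is not loose.
Put $P=P_e(Y)$, so that $P\ge j+2\ge4$.

By Lemma \ref{L:tight} and Theorem \ref{T:round}(2), there is an integral $Z\in B(X)$ with $D_e(Z)\le D_e(X)\le j$.
We have
$$A(Z)\ge P_e(Z)\ge P-3\ge j-1,$$
so $A(Z)\ge j$ by parity.
As before, $D(Z)\ge j+2$, and the dominant string $e'$ of $Z$ is not loose.
It differs from $e$, because $D_e(Z)\le j$.
Put $P'=P_{e'}(Z)\ge4$.
Lemma \ref{L:tight} applied to $Z$ gives $P_{e'}(Y)\ge P'-3$. Therefore
\begin{align*}
P&\ge P_{e'}(Y)+j+2\ge P'+j-1,\\
P'&\ge P_e(Z)+j+2\ge P+j-1 .
\end{align*}
This contradicts $j\ge2$.
\end{proof}

\begin{lemma}\label{L:quad}
Suppose that $n$ is even and that some configuration has $D\le2$.
Then $V_0\subset M(2\mu,2\nu)$ or $V_2\subset M(\mu,\nu)$.
\end{lemma}

\begin{proof}
By Theorem \ref{T:round}(1), the maximum of $A$ on $\cQ$ is attained at an integral configuration, so it is even.
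If it is $0$, then the double of that configuration contributes $V_0$.
Otherwise we use \eqref{eq:ivt} and apply Proposition \ref{P:main} with $j=2$.

In case (2), Lemma \ref{L:loose} with $j=0$ gives $V_0\subset M(2\mu,2\nu)$.
In case (1), either $D(Y)\le0$ or $D(Y)=2$.
If $D(Y)\le0$, then $V_0\subset M_{2Y}$ by Lemma \ref{L:sl2}(3).
If $D(Y)=2$, then $V_2\subset M_Y$ by Lemma \ref{L:sl2}(2).
\end{proof}

\begin{theorem}\label{T:sat}
Let $\lambda,\mu,\nu$ be partitions of $n$ with $\ell(\lambda)\le2$, and put $j=\lambda_1-\lambda_2$.
The following are equivalent.
\begin{enumerate}
\item[(a)] $g_{k\mu,k\nu}^{k\lambda}>0$ for some $k\ge1$.
\item[(b)] Some configuration $X\in\cQ(\mu,\nu)$ satisfies $D(X)\le j\le A(X)$.
\item[(c)] $g_{k\mu,k\nu}^{k\lambda}>0$ for some $k\le4$.
\item[(d)] $g_{12\mu,12\nu}^{12\lambda}>0$.
\end{enumerate}
If $j\ge2$, they are also equivalent to $g_{2\mu,2\nu}^{2\lambda}>0$.
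\end{theorem}

\begin{proof}
We get (a)$\Rightarrow$(b) from Theorem \ref{T:LP} and Lemma \ref{L:sl2}(1), after dividing the configuration by $k$.
We get (c)$\Rightarrow$(d) by taking a power of a covariant, and (d)$\Rightarrow$(a) is trivial.
So assume (b).

Let $j\ge2$, and take $Y$ as in Proposition \ref{P:main}.
In case (1), all vacancies of $2Y$ are even and $2j\equiv A(2Y)\pmod4$.
So $V_{2j}\subset M_{2Y}$ by Lemma \ref{L:sl2}(3).
In case (2) we apply Lemma \ref{L:loose}.
Either way, $g_{2\mu,2\nu}^{2\lambda}>0$.

Let $j=1$. The previous case applies to $(2\lambda,2\mu,2\nu)$, and gives (c) with $k=4$.

Let $j=0$, so that $n$ is even, and write $\sigma=(\mu,\nu)$.
The set $\{D\le0\}$ is a finite union of rational polytopes, so it has a rational point.
Clearing denominators and applying Lemma \ref{L:sl2}(3), we obtain an invariant $I$ of weight $k_0\sigma$ for some $k_0\geq1$.
We must find one of weight $k\sigma$ with $k\le4$.

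By Lemma \ref{L:quad}, we may assume that there is a covariant $q$ of weight $\sigma$ and order $2$.
If its discriminant is nonzero, we are done with $k=2$.
Otherwise Gauss's lemma gives $q=u\varphi^2$, where $\varphi$ is an irreducible covariant of order $1$ and $u$ is an invariant.
If $\varphi$ has weight $\tau$, then $u$ has weight $\sigma-2\tau$.

The covariant $I\varphi^{2k_0}$ has weight $k_0(\sigma+2\tau)$ and order $2k_0$.
By (a)$\Rightarrow$(b), the weight $\sigma+2\tau$ satisfies the hypothesis of Lemma \ref{L:quad}.
If there is an invariant $I'$ of weight $2(\sigma+2\tau)$, then $u^2I'$ has weight $4\sigma$, and we are done.
So assume that there is a covariant $q'$ of weight $\sigma+2\tau$ and order $2$.

Write $\varphi=\varphi_1\xi_1+\varphi_2\xi_2$.
If $q'(\varphi_2,-\varphi_1)$ is nonzero, it is an invariant of weight $\sigma+4\tau$, and its product with $u^2$ has weight $3\sigma$.
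Otherwise $q'=\varphi\varphi'$, where $\varphi'$ has order $1$ and weight $\sigma+\tau$.
If $\varphi'(\varphi_2,-\varphi_1)$ is nonzero, it is an invariant of weight $\sigma+2\tau$, and its product with $u$ has weight $2\sigma$.
Otherwise $\varphi'/\varphi$ is an invariant of weight $\sigma$.
\end{proof}

\section{Consequences of Saturation}\label{S:cons}

If $\cQ$ is empty, then $M(k\mu,k\nu)=0$ for all $k$. Otherwise we put
$$j_+=\max_\cQ A,\qquad j_-=\max\Big(0,\ \max_e\min_\cQ D_e\Big).$$

\begin{corollary}\label{C:interval}
Suppose that $\cQ$ is nonempty.
The conditions of Theorem \ref{T:sat} hold if and only if $j_-\le\lambda_1-\lambda_2\le j_+$.
The numbers $j_\pm$ are integers.
Moreover $V_{j_+}\subset M(\mu,\nu)$, and $V_{j_-}\subset M(\mu,\nu)$ if $j_->0$.
\end{corollary}

\begin{proof}
If $\min_\cQ D\le0$, then $j_-=0$.
Suppose that $\min_\cQ D>0$.
Then the disjoint open sets $\{D_e>0\}$ cover the connected set $\cQ$.
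So one string $e$ is dominant everywhere, and $j_-=\min_\cQ D_e=\min_\cQ D$.
The first statement now follows from \eqref{eq:ivt}.

A dominant string is simple and has positive vacancy, so the two regions next to its elevator have interior points.
By Theorem \ref{T:round}, the maximum $j_+$ is attained at an integral configuration, and so is the minimum $j_-$ when it is positive.
Now apply Lemma \ref{L:sl2}(2).
\end{proof}

\begin{corollary}\label{C:alg}
Let the partitions be given as lists of parts in binary.
Then one can test whether $\cQ$ is empty, and compute $j_\pm$, in polynomial time.
Hence the positivity of $g_{\mu,\nu}^\lambda$ with $\ell(\lambda)\le2$ can be decided in polynomial time in each of the following cases:
\begin{enumerate}
\item all parts are even and $\lambda_1-\lambda_2\ge4$;
\item all parts are divisible by $12$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{L:polytope}, the polytope $\cQ$ is defined by polynomially many inequalities, and each $P_e$ is a minimum of polynomially many affine functions $L$.
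So maximizing $A$ is a linear program, with one auxiliary variable for each string.
Also $\min_\cQ D_e=\min_L\min_\cQ(2L-A)$, and each inner minimum is a linear program of the same kind.
For the last statement, divide the triple by $2$ or by $12$, and apply Theorem \ref{T:sat} and Corollary \ref{C:interval}.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\mu=\nu=(1^n)$.
Then $M(\mu,\nu)=V_n$, while $M(2\mu,2\nu)\cong\Sym^2V_n$ by \cite[Lemma 1.3]{PPS}.
So for every $\lambda=(n-r,r)$ with $1\le r\le n/2$, we have $g_{\mu,\nu}^\lambda=0$ and $g_{2\mu,2\nu}^{2\lambda}=1$.
\end{example}

\begin{problem}
Does the factor $2$ suffice when $\lambda_1-\lambda_2\le1$?
Can positivity be decided in deterministic polynomial time for all two-row triples?
\end{problem}

\section{Proof of Theorem \ref{T:round}}\label{S:proof}

Let $\Phi=A$ in case (1), and $\Phi=A-2P_e$ in case (2).
Among the configurations that maximize $\Phi$ on $B(X)$, choose one, say $Y$, that maximizes $\sum W_{i,r}^2$.
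Put $\Gamma=\Gamma(Y)$.

A \emph{vertex} is a point of $\Gamma$ with $x>0$ near which $\Gamma$ is not a straight segment.
A string of color $i$ at $x>0$ gives a vertex at $(x,f_i(x))$, since otherwise $F_i'$ would not jump at $x$.
So it suffices to show that every vertex is a lattice point.
The proof has three steps.
We first show that $\Gamma$ admits no deformation of a certain kind.
We then determine what $\Gamma$ can look like at a vertex outside $\Z^2$.
Finally we construct a forbidden deformation along a cycle.

The vertices cut $\Gamma$ into edges.
We regard an edge of multiplicity $w$ as $w$ coinciding \emph{strands}.
The \emph{moment} of a strand, oriented by its primitive vector $v$, is the value of $\det(v,z)$ at its points $z$.
A strand is \emph{integral} if its moment is an integer.
A strand that is not integral contains no lattice point.
The strands that reach $x=0$ or go to infinity are integral.
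At each vertex, the moments of the outgoing strands sum to zero.

\subsection*{Step 1}
Let $K$ be a compact subset of $\{x>0\}$ that contains no lattice point.
A \emph{two-sided deformation} is a pair of balanced diagrams $\Gamma_\pm$, given for all small $\ep>0$, that is obtained from $\Gamma$ as follows.
Some strands contained in $K$, possibly none, are translated by $O(\ep)$, by opposite amounts in $\Gamma_+$ and $\Gamma_-$.
The diagram is then redrawn within distance $O(\ep)$ of some vertices in $K$.

\begin{lemma}\label{L:rigid}
There is no two-sided deformation such that $\Gamma_+\ne\Gamma$ and the vertical lengths of $\Gamma_+$ and $\Gamma_-$ have sum at least $2A(Y)$.
\end{lemma}

\begin{proof}
Suppose that there is one.
By Lemma \ref{L:curve}, we have $\Gamma_\pm=\Gamma(Y_\pm)$ for configurations $Y_\pm$.
Their floors differ from those of $Y$ by $O(\ep)$, so $\psi_{Y_\pm}-\psi_Y=O(\ep)$.
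On a disc of fixed radius where the curve is unchanged, this difference is affine with an integer gradient.
So it is constant there for small $\ep$.
This applies around every lattice point with $x\ge1$.
The subgradients at these points are therefore unchanged, and $Y_\pm\in B(X)$.

We claim that
\begin{equation}\label{eq:convex}
W_{i,r}(Y_+)+W_{i,r}(Y_-)\ge2W_{i,r}(Y)
\end{equation}
for all $(i,r)$, with equality if $\Omega_{i,r}(Y)$ has interior points.

In the latter case, choose an interior point $(x,y)$ such that no vertex has abscissa $x$.
The change in $W_{i,r}$ equals the change in $F_i(x)$.
This is the sum of the vertical displacements of the $i$ strands above the point, and it is opposite for $Y_+$ and $Y_-$.

Next suppose that $\Omega_{i,r}(Y)$ contains some point $z$ with $x>0$.
Then $\alpha_{i,r}$ is a convex combination of the vectors $\alpha_{i',r'}$ of the two-dimensional regions that contain $z$.
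For $Y$, the number $W_{i,r}-n_i$ equals the same combination of the numbers $W_{i',r'}-n_{i'}$.
For $Y_\pm$ it is at least that combination, because the right side of \eqref{eq:legendre} is a concave function of $\alpha_{i,r}$.
This gives \eqref{eq:convex}.

In the remaining case $x_{i,r}=0$.
The curves agree near $x=0$, so $W_{i,r}=n_i$ for all three configurations.
The claim follows.

In case (2) of the theorem, let $L$ be one of the affine functions of Lemma \ref{L:polytope} with $L(Y)=P_e(Y)$.
By that lemma, the claim, and the hypothesis on $e$,
$$P_e(Y_+)+P_e(Y_-)\le L(Y_+)+L(Y_-)\le2P_e(Y).$$
So in both cases $\Phi(Y_+)+\Phi(Y_-)\ge2\Phi(Y)$, and both $Y_\pm$ maximize $\Phi$ on $B(X)$.
The coordinates $W_{i,r}$ are nonnegative and $Y_+\ne Y$.
By \eqref{eq:convex} and strict convexity, one of $Y_\pm$ has a larger value of $\sum W_{i,r}^2$ than $Y$.
This is a contradiction.
\end{proof}

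\subsection*{Step 2}
Let $p\notin\Z^2$ be a vertex.
In local constructions we take $p$ as the origin.
A \emph{left ray of slope $a$} is $(-1,-a)$, and a \emph{right ray of slope $b$} is $(1,b)$.
Let $u$ and $d$ be the numbers of upward and downward rays at $p$.
The reflections in the two axes and the shears $(x,y)\mapsto(x,y+sx)$ with $s\in\Z$ preserve the allowed directions and vertical lengths.
We may use them freely in local arguments.

\begin{lemma}\label{L:bubble}
The rays at $p$ do not include two left rays of slopes $a\le a'$ and two right rays of slopes $b\le b'$ such that
$$u+b'-a\ge2,\qquad d+a'-b\ge2,\qquad (b'-a)+(a'-b)\ge3 .$$
\end{lemma}

\begin{proof}
Suppose that they do.
Remove the parts of these four rays with $|x|\le\ep$, and draw the two broken lines
\begin{align*}
&(-\ep,-a\ep)\to(0,\ep)\to(\ep,b'\ep) &&\text{with slopes } a+1,\ b'-1,\\
&(-\ep,-a'\ep)\to(0,-\ep)\to(\ep,b\ep) &&\text{with slopes } a'-1,\ b+1 .
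\end{align*}
Join them by vertical segments of multiplicity one at $x=\pm\ep$.
Give the segment from $p$ to $(0,\ep)$ the multiplicity $u+b'-a-2$, and give the segment from $p$ to $(0,-\ep)$ the multiplicity $d+a'-b-2$.
The result is balanced.
Its vertical length has increased by
$$\ep\big[(a'-a)+(b'-b)+(b'-a-2)+(a'-b-2)\big]=2\ep\big[(b'-a)+(a'-b)-2\big]>0 .$$
Taking this diagram as both $\Gamma_+$ and $\Gamma_-$ contradicts Lemma \ref{L:rigid}.
\end{proof}

Split the rays at $p$, in any way, into minimal nonempty families with sum zero.
We call these families \emph{nodes}.

\begin{lemma}\label{L:nodes}
Up to reflections and shears, each node at $p$ is of one of the following types.
\begin{enumerate}
\item[(I)] One upward ray and one downward ray.
\item[(II)] A left ray of slope $a$, a right ray of slope $a+m$, and $m\ge0$ downward rays.
\item[(III)] A left ray of slope $m+1$, together with $m\ge1$ left rays of slope $0$ and $m+1$ right rays of slope $1$.
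\end{enumerate}
\end{lemma}

\begin{proof}
Consider a node that is not of type (I).
After a reflection, it has no upward rays.
Say it has $m$ downward rays, $k$ left rays and $k$ right rays.
If $k=1$, it is of type (II). So let $k\ge2$.

The sum of the right slopes exceeds the sum of the left slopes by $m$.
By minimality, no right slope exceeds a left slope by an amount in $[0,m]$.
Match the left rays with the right rays in any way.
Then one of the differences is larger than $m$, and another one is negative.
So the extreme left slopes $a\le a'$ and the extreme right slopes $b\le b'$ satisfy
$$b'-a\ge m+1,\qquad a'-b\ge1 .$$
Since $d\ge m$, Lemma \ref{L:bubble} forces $m=0$, and it forces one of these two differences to equal $1$.

After a reflection and a shear, we may assume that $a=0$ and $b'=1$.
No left slope equals a right slope.
So every ray other than $v_0=(-1,0)$ and $v_1=(1,1)$ is one of
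$$(-1,-s-1)=-sv_0-(s+1)v_1,\qquad (1,-s)=-(s+1)v_0-sv_1\qquad(s\ge1).$$
The vectors $v_0,v_1$ form a basis, and the rays sum to zero.
So there is at least one such ray, and the node contains enough copies of $v_0$ and $v_1$ to cancel it.
By minimality, the node consists of this ray and those copies.
The first possibility is type (III).
The second becomes type (III) after the reflection $x\mapsto-x$ and a shear.
\end{proof}

\begin{lemma}\label{L:flex}
Translate the rays of a node at $p$ by $O(\ep)$, in any way such that their moments still sum to zero.
Then they can be joined into a balanced diagram within distance $O(\ep)$ of $p$.
The change in vertical length near $p$ is a linear function of the translations plus a nonnegative number.
\end{lemma}

\begin{proof}
In a balanced diagram in the plane, the moments of the unbounded edges sum to zero.
So it is enough to check the directions of all the rays, and the positions of all but one of them.

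In type (I), the two rays remain on one line.

In type (II), let the left ray lie on $y=ax+\gamma$, and let the downward rays have abscissas $t_1,\dots,t_m$.
Draw the graph of $h(x)=ax+\gamma+\sum_s(x-t_s)_+$, and let the downward rays start on it.
The vertical length changes by
$$\sum_sh(t_s)=\sum_s(at_s+\gamma)+\sum_{s<s'}|t_s-t_{s'}| .$$

In type (III), let the left rays of slope $0$ lie on the lines $y=\gamma_1,\dots,y=\gamma_m$.
Let the right rays lie on the lines $y=x+\beta_0,\dots,y=x+\beta_m$, numbered so that $\beta_0$ is the smallest.
For $1\le s\le m$, put $t_s=\gamma_s-\beta_s$, and join the $s$-th left ray to the $s$-th right ray at the point $(t_s,\gamma_s)$.
Draw the graph of
$$h(x)=x+\beta_0-\sum_s(t_s-x)_+ .$$
It has slope $m+1$ on the far left, and it agrees with $x+\beta_0$ on the far right.
Since $h(t_s)\le t_s+\beta_s=\gamma_s$, we can drop a vertical segment from $(t_s,\gamma_s)$ to this graph for each $s$.
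The result is balanced.
The node had no vertical rays, so the change in vertical length is nonnegative.
\end{proof}

\subsection*{Step 3}
Suppose that some strand is not integral.
Every such strand is a bounded segment joining two vertices outside $\Z^2$.
Form the graph whose vertices are the nodes at the vertices outside $\Z^2$, and whose edges are the non-integral strands.
The moments at a node sum to zero, so no node has degree one.
Hence this graph contains a cycle without repeated nodes, possibly of length two.

Orient the cycle, and change the moment of each of its strands by $\pm\ep$.
At each node the moments still sum to zero, so Lemma \ref{L:flex} allows us to reconnect the strands.
This produces a two-sided deformation, where $K$ is the union of the strands of the cycle.
We have $\Gamma_+\ne\Gamma$, because some strand has moved off $\Gamma$.
The linear terms in Lemma \ref{L:flex} are opposite for the two signs.
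So the vertical lengths of $\Gamma_+$ and $\Gamma_-$ have sum at least $2A(Y)$.
This contradicts Lemma \ref{L:rigid}.
Thus all strands are integral.

Finally, suppose that $p\notin\Z^2$ is a vertex.
If two of its rays formed a basis of $\Z^2$, their integer moments would force $p\in\Z^2$.
Since $p$ has a non-vertical ray, it therefore has no vertical ray, and any two distinct slopes at $p$ differ by at least $2$.
The slopes are not all equal, and the left slopes have the same sum as the right slopes.
So there are at least two rays on each side, and the extreme slopes satisfy $b'>a$ and $a'>b$.
Both differences are at least $2$, which contradicts Lemma \ref{L:bubble}.
Hence every vertex is a lattice point, and $Y$ is integral. \qed

\end{document}
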